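# Sharp blow-up criteria for parabolic stochastic evolution equations in critical spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the blow-up criteria of Agresti and Veraar for quasilinear and semilinear stochastic evolution equations. At a finite explosion time the solution has no cluster point in the trace space, even in the critical quasilinear case. We prove a Serrin criterion under the optimal restriction on the growth of the nonlinearity, and a quasilinear Serrin criterion that needs only boundedness in the trace space. Both come with an almost sure logarithmic rate of divergence, which yields Osgood, Lorentz and Leray type criteria. Examples show that the growth restriction, the rate and the Osgood condition are sharp.

## 1. Setting and results

### 1.1 Setting

On $[0,T]$, $T<\infty$, consider
$$du+A(t,u)u\,dt=(F(t,u)+f)\,dt+(B(t,u)u+G(t,u)+g)\,dW_H,\qquad u(0)=u_0 .$$

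Let $X_1\hookrightarrow X_0$ be densely embedded separable UMD spaces of type 2. The filtration satisfies the usual conditions. Either $p>2$ and $0\le\kappa<p/2-1$, or $p=2$, $\kappa=0$ and the spaces are Hilbert.

Write $X_b$ and $X_{b,w}$ for the complex and real interpolation spaces, with norms $\|\cdot\|_b$ and $\|\cdot\|_{b,w}$. Put $X_{1,\infty}=X_1$ and
$$m=\frac{1+\kappa}{p}\le\frac12,\qquad \mu=1-m,\qquad \mathcal X=X_{\mu,p},\qquad Y=X_{1-1/p,p}.$$
The symbol $|\cdot|$ denotes the norm of $X_0$ for drift terms and of $\gamma(H,X_{1/2})$ for noise terms.

Throughout we assume the hypotheses of [AV22, Theorem 4.9]. In summary they are as follows.

* $A(t,x)\in\mathcal L(X_1,X_0)$ and $B(t,x)\in\mathcal L(X_1,\gamma(H,X_{1/2}))$ are progressively measurable. They are bounded and Lipschitz in $x$ on balls of $\mathcal X$, uniformly in $(t,\omega)$.
* The frozen pairs $(A(\cdot,x),B(\cdot,x))$ have stochastic maximal $L^p$-regularity, uniformly in the sense of [AV22, Assumption 4.5] for the weights $1$ and $t^\kappa$. They also have it at the initial datum, with weight $t^\kappa$.
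* $F,G$ satisfy the growth and local Lipschitz conditions (HF), (HG) and Assumption 4.7 of [AV22]. In particular, for $x\in X_1$ with $\|x\|_{\mathcal X}\le M$,
$$|F(t,x)|+|G(t,x)|\le C_M\Big(1+\sum_j(1+\|x\|_{\varphi_j}^{\rho_j})\|x\|_{\beta_j}\Big).\tag{1}$$
The sum is finite, $\rho_j\geq0$, $\mu<\beta_j\le\varphi_j<1$, and $\rho_j(\varphi_j-\mu)+\beta_j\le1$.
* Almost surely $u_0\in\mathcal X$ and $h:=|f|+|g|\in L^p(0,T;t^\kappa dt)$.

The equation is *subcritical* if $\rho_j(\varphi_j-\mu)+\beta_j<1$ for all $j$. It is *semilinear* if $A,B$ do not depend on $x$. Let $(u,\sigma)$ be the maximal solution, and put $N=|F(\cdot,u)|+|G(\cdot,u)|+h$.

### 1.2 Known results

Each of the following events has probability zero on $\{\sigma<T\}$.

1. **Quasilinear equations** [AV22, Theorem 4.9]: $\lim_{t\uparrow\sigma}u(t)$ exists in $\mathcal X$, and in addition the equation is subcritical, or $N\in L^p(0,\sigma;t^\kappa dt)$, or $u\in L^p(0,\sigma;X_{1-\kappa/p})$.
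2. **Semilinear equations** [AV25, Theorem 5.1]: the limit exists in $\mathcal X$.
3. **Semilinear equations** [AV22, Theorem 4.10]: $u$ is bounded in $\mathcal X$, and either the equation is subcritical or $u\in L^p(0,\sigma;X_{1-\kappa/p})$.
4. **Serrin criterion** [AV22, Theorem 4.11]: $u\in L^p(0,\sigma;X_{1-\kappa/p})$. Here the equation is semilinear, $C_M$ is independent of $M$, $\beta_j=\varphi_j$, and $\rho_j<1+\kappa$ (or $\rho_j\le1$ if $\kappa=0$).

The semilinear criteria of [AV25] are extended to a wider class of nonlinearities in [AGV, Theorems 4.6–4.7]. Lifetime estimates for subcritical data are proved in [A26]. The deterministic theory, with a compactness criterion and a Serrin criterion for bilinear equations, is due to Prüss, Simonett and Wilke [PSW]. For the deterministic Navier–Stokes equations, blow-up rates go back to Leray [L], and logarithmic improvements can be found in [MS, BjV].

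### 1.3 New results

**Theorem 1.** Almost surely on $\{\sigma<T\}$:

(a) there is no sequence $t_n\uparrow\sigma$ along which $u(t_n)$ converges in $\mathcal X$;

(b) $\lim_{t\uparrow\sigma}\|u(t)\|_{\theta,\infty}=\infty$ for every $\theta\in(\mu,1]$;

(c) if the equation is semilinear and subcritical, then $\lim_{t\uparrow\sigma}\|u(t)\|_{\mathcal X}=\infty$.

Part (a) contains results 1 and 2. It removes every side condition in result 1, and it excludes cluster points as well as limits. Part (c) replaces the supremum in the subcritical half of result 3 by a limit.

Now fix $r\in[1/m,\infty)$ and put
$$\theta=\mu+\frac1r,\qquad s=\mu+\frac{2m}{r+2},\qquad \lambda(t)=\|u(t)\|_{\theta,\infty}^r .$$
We consider two cases.

**(I)** The equation is arbitrary, and $\Omega_0=\{\sigma<T,\ \sup_{t<\sigma}\|u(t)\|_{\mathcal X}<\infty\}$.

**(II)** The equation is semilinear, $C_M$ is independent of $M$, $\Omega_0=\{\sigma<T\}$, and
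$$\rho_j\big((\varphi_j\vee s)-\mu\big)+(\beta_j\vee s)\le1\quad\text{for all }j.\tag{2}$$
When $\beta_j=\varphi_j$, condition (2) says exactly that $\rho_j\le r/2$.

**Theorem 2.** Assume (I) or (II). If $\kappa=0$, assume also that $h\in L^{p_1}(0,T)$ a.s. for some $p_1>p$. Then almost surely on $\Omega_0$,
$$c_*:=\liminf_{R\to\infty}\frac1{\log R}\int_{\sigma/2}^\sigma\min\{\lambda(t),R\}\,dt>0.\tag{3}$$
For semilinear equations, $\int_{\sigma/2}^\sigma\lambda\,dt=\infty$ a.s. on $\Omega_0$ even without the extra assumption on $h$.

The proof bounds $c_*$ below by a deterministic constant on $\Omega_0\cap\{\sigma>\eta\}$, for each $\eta>0$. In case (I) this constant also depends on the bound for $\|u\|_{\mathcal X}$.

**Corollary 3.** On the event where (3) holds:

(i) $\int_{\sigma/2}^\sigma\Phi(\lambda)\,dt=\infty$ for every concave nondecreasing $\Phi\ge0$ with $\int_1^\infty\Phi(y)y^{-2}dy=\infty$. In particular $\int_{\sigma/2}^\sigma\lambda/\log(e+\lambda)\,dt=\infty$.

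(ii) $\limsup_{y\to\infty}y\,|\{t\in(\sigma/2,\sigma):\lambda(t)>y\}|\ge c_*$. Hence $u$ lies in no Lorentz space $L^{r,w}(\sigma/2,\sigma;X_{\theta,\infty})$ with $w<\infty$.

(iii) $\limsup_{t\uparrow\sigma}(\sigma-t)^{1/r}\|u(t)\|_{\theta,\infty}\ge c_*^{1/r}$.

For $r=p$ we have $\theta=1-\kappa/p$. Case (II) then extends result 4 to all $\rho_j\le p/2$, and Section 6 shows that the criterion is false for every $\rho>p/2$. Case (I) extends the critical half of result 3 to quasilinear equations.

Other exponents $r$ can be reached from result 4 by changing $(p,\kappa)$ with $m$ fixed. This needs maximal regularity in the new setting and, for positive weights, $\rho_j<rm$. Theorem 2 uses only the given $(p,\kappa)$.

As an illustration, the cubic equation on the circle in [AV22, Section 7] has $X_0=H^{-1}$, $X_1=H^1$, $p=2$ and $\max_j\rho_j=2$, so result 4 does not apply in that setting. Case (II) gives (3) with $\lambda=\|u\|^r_{B^{2/r}_{2,\infty}}$ for every $r\ge4$.

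## 2. Preliminaries

### 2.1 Facts from [AV22]

**(F1)** Almost surely $u\in C([0,\sigma);\mathcal X)\cap C((0,\sigma);Y)$ and $\|u\|_1,N\in L^p_{\rm loc}(0,\sigma)$. There are stopping times $\sigma_n\uparrow\sigma$ with $\sigma_n<\sigma$. See [AV22, Theorem 4.3 and Proposition 4.12].

**(F2)** For $M,\eta>0$ there is $C_0\geq1$ with the following property. Let $\|x\|_{\mathcal X}\le M$, let $\eta\le\tau\le\tau'\le T$ be stopping times, and let $\Gamma\in\mathscr F_\tau$. If $v$ is an $L^p$-integrable strong solution on $[\tau,\tau']$ of
$$dv+A(t,x)v\,dt=\tilde f\,dt+(B(t,x)v+\tilde g)\,dW_H,\tag{4}$$
then
$$\mathbb E1_\Gamma\Big[\sup_{[\tau,\tau']}\|v\|_Y^p+\int_\tau^{\tau'}\|v\|_1^p\Big]\le C_0\,\mathbb E1_\Gamma\Big[\|v(\tau)\|_Y^p+\int_\tau^{\tau'}(|\tilde f|+|\tilde g|)^p\Big].$$
If $\tau$ is deterministic, the same holds with $\mathcal X$ in place of $Y$ and the weight $(t-\tau)^\kappa$ in both integrals.

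The weighted estimate follows from Assumption 4.5 and Propositions 3.9–3.10 of [AV22]. For the unweighted one, first apply their Proposition 3.12 to the weighted regularity starting at time $\eta/2$.

**(F3)** Almost surely on $\{\sigma<T\}$,
$$\sup_{t<\sigma}\|u(t)\|_{\mathcal X}+\int_{\sigma/2}^\sigma(\|u\|_1^p+N^p)\,dt=\infty.$$
Indeed, where this quantity is finite, $u$ solves (4) with $x=0$ and with forcing in $L^p$ up to $\sigma$. After stopping, it coincides with a solution of (4) that is continuous in $Y$ up to $T$. So $u$ has a limit at $\sigma$, and result 1 applies.

**Conventions.** We write $\mathbb E_\tau$ and $\mathbb P_\tau$ for conditioning on $\mathscr F_\tau$. Estimates on $[\tau,\tau')$ are asserted on $\{\tau<\tau'\}$, and unmarked suprema and time integrals are over $[\tau,\tau')$.

To prove such an estimate we first restrict to an $\mathscr F_\tau$-set on which the data at $\tau$ are bounded. We also stop at $\sigma_n$, and when the locally finite integrals involved reach $n$. All terms to be absorbed are then finite, and monotone convergence removes this *localization*.

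Finally, we write the equation as $du=D\,dt+S\,dW_H$.

### 2.2 Interpolation

Let $K(\xi,x)$ be the $K$-functional of $(X_0,X_1)$. For $0<b_0<b<b_1\le1$, $b=(1-\vartheta)b_0+\vartheta b_1$ and $0<w\le\infty$, splitting the defining integral gives
$$\|x\|_{b,w}\lesssim\|x\|_{b_0,\infty}^{1-\vartheta}\|x\|_{b_1,\infty}^\vartheta.\tag{5}$$
For $b>\mu$ define
$$[x]_{b,w}=\|x\|_{b,w}^{1/(b-\mu)},\qquad [x]_1=\|x\|_1^{1/m}.$$
Thus $\lambda=[u]_{\theta,\infty}$. From (5), using Young's inequality in the first line and $b_0=\mu$ in the second,
$$[x]_{b,w}\le\varepsilon[x]_1+C_\varepsilon[x]_{b_0,\infty}\qquad(\mu<b_0<b<1),\tag{6}$$
$$[x]_{b,w}\lesssim\|x\|_{\mathcal X}^{c}\,[x]_{b_1,\infty}\qquad(\mu<b<b_1\le1),\tag{7}$$
where $c=c(b,b_1)>0$.

If $\mu<b\le1$, $x=x'+x''$ and $\xi>0$, then
$$\|x\|_{\mathcal X}\lesssim\xi^{b-\mu}\|x\|_{b,\infty}+\xi^{-\mu}\|x'\|_0+\xi^{1/2-\mu}\|x''\|_{1/2}.\tag{8}$$
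To see this, split the integral at $\xi$. For $t>\xi$ use $K(t,x)\le\|x'\|_0+K(t,x'')$. If $\mu>1/2$, use $K(t,x'')\lesssim t^{1/2}\|x''\|_{1/2}$. If $\mu=1/2$, then $p=2$ and $X_{1/2}=\mathcal X$.

Since $\rho_j(\varphi_j-\mu)+(\beta_j-\mu)\le m$, condition (1) gives
$$|F(t,x)|+|G(t,x)|\le C_M'\Big(1+\sum_{b\in\mathcal B}[x]_{b,1}^m\Big)\qquad(\|x\|_{\mathcal X}\le M),\tag{9}$$
where $\mathcal B$ is the set of all $\beta_j,\varphi_j$. In case (II), (9) holds for all $x\in X_1$ with one constant, and by (2) we may then take $\mathcal B\subset[s,1)$.

**Lemma 4.** For $M,\varepsilon>0$ there is $\delta>0$ such that, for every $R$,
$$|F(t,x)|+|G(t,x)|\le\varepsilon\|x\|_1+C_R$$
whenever $\|x\|_{\mathcal X}\le M$ and $\|x-z\|_{\mathcal X}\le\delta$ for some $z$ with $\|z\|_1\le R$.

*Proof.* By (7), $[x]_{b,1}^m\lesssim[x-z]_{b,1}^m+[z]_{b,1}^m\lesssim\delta^{cm}\|x-z\|_1+C_R$. Insert this in (9). ∎

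A compact subset of $\mathcal X$ lies within distance $\delta$ of a bounded subset of $X_1$. Hence, for every $\varepsilon>0$,
$$(N-\varepsilon\|u\|_1)_+-h\ \text{ is a.s. locally bounded above on }[0,\sigma).\tag{10}$$

## 3. Proof of Theorem 1

**Claim.** For $M,\eta>0$ there is $\varepsilon\in(0,1)$ such that the following holds for every $R$. Let $\mathcal O$ be the union of the open $\mathcal X$-balls of radius $\varepsilon$ whose centres satisfy $\|z\|_{\mathcal X}\le M$ and $\|z\|_1\le R$. Then a.s. on $\{\eta<\sigma<T\}$, $u(t)\notin\mathcal O$ for all $t$ sufficiently close to $\sigma$.

Take $C_0$ from (F2), and define $\varepsilon_0$ by $C_0(2\varepsilon_0)^p=1/2$. For a centre $z$, the process $v=u-z$ solves (4) with $x=z$ and
$$\tilde f=(A(z)-A(u))v-A(u)z+F(u)+f,$$
$$\tilde g=(B(u)-B(z))v+B(u)z+G(u)+g.$$
By Lemma 4 and the Lipschitz continuity of $A,B$, there is $\delta\in(0,1)$, independent of $R$, such that
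$$|\tilde f|+|\tilde g|\ \text{ and }\ N\ \text{ are at most }\ \varepsilon_0\|v\|_1+C_R+h\quad\text{while }\|v\|_{\mathcal X}\le\delta.\tag{11}$$
Set $\varepsilon=(4C_0)^{-1/p}\delta$ and $e_0=2^{-p}T^{-\kappa}\varepsilon^p$.

Fix $n$, $\eta'>0$ and a finite set $\mathcal D\subset[\eta,T-\eta']$. Let $\tau$ be the first $t\in\mathcal D$ with $\sigma_n\le t<\sigma$ and $u(t)\in\mathcal O$, or $\infty$ if there is none. Partition $\{\tau<\infty\}$ into countably many sets $\Gamma\in\mathscr F_{t_0}$, on each of which $\tau=t_0$ and $\|u(t_0)-z\|_{\mathcal X}<\varepsilon$ for fixed $t_0$ and $z$.

On $\Gamma$, let $\tau'$ be the first time $t\geq t_0$ at which one of the following occurs:
$$\|v(t)\|_{\mathcal X}=\delta,\qquad\int_{t_0}^t(C_R+h)^p=e_0,\qquad t=\sigma.$$
The weighted form of (F2) and (11) give
$$\mathbb E1_\Gamma\Big[\sup\|v\|_{\mathcal X}^p+\frac12\int(t-t_0)^\kappa\|v\|_1^p\Big]\le2C_0\varepsilon^p\,\mathbb P(\Gamma)=\frac{\delta^p}2\,\mathbb P(\Gamma).$$

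So the first alternative occurs on at most half of $\Gamma$. If the third occurs, then $\sigma=T$ by (11) and (F3). The rest of $\Gamma$ therefore lies in
$$E_n=\{\sigma-\sigma_n\ge\eta'\}\cup\Big\{\int_{[\sigma_n,\sigma]\cap[\eta,T]}(C_R+h)^p\ge e_0\Big\}.$$
Summing over $\Gamma$ gives $\mathbb P(\tau<\infty)\le2\mathbb P(E_n)$, uniformly in $\mathcal D$.

Let $\mathcal D$ increase to a dense set. Since $\mathcal O$ is open and $u$ is continuous, the event that $\eta<\sigma<T-\eta'$ and $u$ visits $\mathcal O$ arbitrarily close to $\sigma$ has probability at most $2\mathbb P(E_n)$. This tends to zero as $n\to\infty$. Letting $\eta'\downarrow0$ proves the claim.

Apply the claim for all integers $M,R,1/\eta$.

(a) By density of $X_1$, every point of $\mathcal X$ lies in $\mathcal O$ for suitable $M,R$.

(b) Let $x$ range over a bounded subset of $X_{\theta,\infty}$. Write $x=x'+z$ with $\|x'\|_0+\xi\|z\|_1\lesssim\xi^\theta$. Then $K(t,x')\lesssim\min(t,\xi)^\theta$, so $\|x'\|_{\mathcal X}\lesssim\xi^{\theta-\mu}$. Taking $\xi$ small shows that the whole bounded set lies in some $\mathcal O$.

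(c) Here $C_0$ does not depend on $M$. By (1), (7) and subcriticality, on each ball of $\mathcal X$ we have $|F|+|G|\lesssim1+\|x\|_1^w$ for some $w<1$. Hence (11) holds with $z=0$ for any $\delta$. Repeat the proof of the claim with $\mathcal O=\{\|x\|_{\mathcal X}<M\}$, $\varepsilon=M$ and $\delta=(4C_0)^{1/p}M$. ∎

## 4. Three estimates

Fix $\eta>0$. In case (I) fix $M<\infty$, and in case (II) put $M=\infty$.

Given $\delta_0$, call stopping times $\tau\le\tau'$ *admissible* if the following hold on $\{\tau<\tau'\}$:

* $\eta\le\tau$ and $\tau'\le\sigma$;
* $u([\tau,\tau'))$ lies in the closed $M$-ball of $\mathcal X$ and has diameter at most $2\delta_0$.

Subintervals of admissible intervals are admissible. On admissible intervals,
$$|D|+|S|\lesssim\|u\|_1+N.\tag{12}$$

**Lemma 5.** There are $\delta_0,\varepsilon_0,C_1>0$, with $\delta_0=\infty$ for semilinear equations, such that the following holds with $\Psi=(N-\varepsilon_0\|u\|_1)_+$. For admissible $\tau\le\tau'$ and $\mathscr F_\tau$-measurable $z\in X_1$,
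$$\mathbb E_\tau\Big[\sup\|u-z\|_Y^p+\int\|u\|_1^p\Big]\le C_1\mathbb E_\tau\Big[\|u(\tau)-z\|_Y^p+\int(\|z\|_1^p+\Psi^p)\Big].$$

*Proof.* Partition into countably many $\mathscr F_\tau$-sets on which $u(\tau)$ is within $\delta_0$ of a deterministic $x$ in the $M$-ball. Then $v=u-z$ solves (4) with
$$|\tilde f|+|\tilde g|\le C\delta_0\|v\|_1+\varepsilon_0\|v\|_1+C\|z\|_1+\Psi.$$
For semilinear equations take $x=0$, and the first term is absent. Apply (F2) and absorb the terms containing $\|v\|_1$. ∎

We keep these constants from now on. For $\kappa>0$, Lemma 5 controls the space $Y$, which is smoother than $\mathcal X$. For $\kappa=0$ we have $Y=\mathcal X$, and we need a small gain.

The next lemma supplies it, by an argument modelled on Gehring's lemma [G]. In the variational setting, self-improvement of stochastic maximal regularity was proved by a different method in [BV].

**Lemma 6.** Let $\kappa=0$ and $p<q\le q_0:=p+p/(4C_1)$. For admissible $\tau\le\tau'$,
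$$\mathbb E_\tau\Big[\sup\|u\|_{1-1/q,q}^q+\int\|u\|_1^q\Big]\lesssim\mathbb E_\tau\Big[\|u(\tau)\|_{1-1/q,q}^q+\int\Psi^q\Big].\tag{13}$$

*Proof.* Localize so that $\tau'<\sigma$ and $u(\tau)$, $\|u\|_1$, $N$ are $p$-integrable. All expectations are over a fixed $\mathscr F_\tau$-subset of $\{\tau<\tau'\}$. Put
$$y(t)=\|u(t)\|_1\in[0,\infty],\qquad d_\ell(x)=\inf_{\|z\|_1\le\ell}\|x-z\|_Y.$$
We first prove, for every $\ell>0$,
$$\mathbb E\Big[\sup d_\ell(u)^p+\int1_{y>\ell}\,y^p\Big]\le C_1\mathbb E\Big[d_\ell(u(\tau))^p+\int1_{y>\ell}(\ell^p+\Psi^p)\Big].\tag{14}$$

For $\delta>0$ and $\alpha\in(0,1)$, let $t_0=\tau$ and $t_i=(\tau+(i-\alpha)\delta)\wedge\tau'$ for $i\ge1$. Let $O$ be the union of the intervals $[t_i,t_{i+1})$ for which $i=0$ or $y(t_i)>\ell$. The endpoints of the successive components of $O$ are stopping times.

Apply Lemma 5 on each component. On the first, choose $z$ with $\|z\|_1\le\ell$ and $\|u(\tau)-z\|_Y\le d_\ell(u(\tau))+\delta$. A later component starts at some $t_i$ with $i\ge2$ and $y(t_{i-1})\le\ell$; there choose $z=u(t_{i-1})$. Since $d_\ell(u(t_i))=0$ at grid points of $[\tau,\tau')\setminus O$, summing gives
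$$\mathbb E\Big[\max_{t_i<\tau'}d_\ell(u(t_i))^p+\int_Oy^p\Big]\le C_1\mathbb E\Big[(d_\ell(u(\tau))+\delta)^p+\int_O(\ell^p+\Psi^p)+\Sigma\Big],$$
where
$$\Sigma=\sum_{i\ge2,\ t_i<\tau'}\|u(t_i)-u(t_{i-1})\|_Y^p\,1_{y(t_{i-1})\le\ell<y(t_i)}.$$

Average over $\alpha$ and let $\delta\to0$. The maximum tends to the supremum, by continuity of $u$ in $Y$. By continuity of translations in $L^1$, $1_O\to1_{y>\ell}$ in measure with respect to $(\alpha,t,\omega)$. It remains to show that
$$\int_0^1\mathbb E\Sigma\,d\alpha=\mathbb E\int_{\tau+\delta}^{\tau'}\delta^{-1}\|u(t)-u(t-\delta)\|_Y^p\,1_{y(t-\delta)\le\ell<y(t)}\,dt\longrightarrow0.$$
The indicator tends to zero in measure, so it suffices that the other factor be uniformly integrable. By (8) with $b=1$ and $\xi=\delta$,
$$\delta^{-1/p}\|u(t)-u(t-\delta)\|_Y\lesssim y(t)+y(t-\delta)+\frac1\delta\int_{t-\delta}^t|D|+\frac1{\sqrt\delta}\Big\|\int_{t-\delta}^tS\,dW_H\Big\|_{1/2}.$$
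Split each of $y,D,S$ into a bounded part and a part of small $L^p$-norm. By Jensen's and the Burkholder–Davis–Gundy inequalities, the bounded parts contribute a family bounded in $L^{2p}$. The other parts contribute a family uniformly small in $L^p$. This proves uniform integrability, and hence (14).

Let $e=q-p$ and $y_R=y\wedge R$. Integrate (14) against $e\ell^{e-1}d\ell$ over $(0,R)$. The time integrand on the left becomes $y^py_R^e$. On the right it becomes
$$C_1\frac eq\,y_R^q+C_1\Psi^py_R^e\le\frac12y^py_R^e+C\Psi^q,$$
by the choice of $q_0$ and Young's inequality. Absorb the first term, and let $R\to\infty$. Finally,
$$\int_0^\infty\ell^{e-1}d_\ell(x)^p\,d\ell\asymp\|x\|^q_{(X_1,Y)_{p/q,q}}\asymp\|x\|_{1-1/q,q}^q,$$
by the identification of approximation spaces with interpolation spaces [BL, Theorem 7.1.7] and reiteration. This gives (13). ∎

The last estimate replaces Itô's formula for an interpolation norm.

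**Lemma 7.** Let $k>2$ and $b\in(0,1)$, and suppose that $b_1=kb/(k-1)$ and $b_2=(kb-1)/(k-2)$ lie in $(0,1)$. For admissible $\tau\le\tau'$,
$$\mathbb E_\tau\sup\|u\|_{b,k}^k\lesssim\|u(\tau)\|_{b,k}^k+\mathbb E_\tau\int\Big(\|u\|_{b_1,k-1}^{k-1}|D|+\|u\|_{b_2,k-2}^{k-2}|S|^2\Big).$$

*Proof.* Fix $\xi,\ell>0$, and let $y(t)=K(\xi,u(t))$, a continuous process. Let $J_1,J_2,\dots$ be the successive stochastic intervals that start when $y=2\ell$ and end when $y\in\{\ell,4\ell\}$ or at $\tau'$.

Suppose that $y(\tau)\le2\ell$ and $\sup y>4\ell$. Then the increment of $u$ over some $J_i$ has $K(\xi,\cdot)$-norm at least $2\ell$. Thus
$$\int_{J_i}|D|\ge\ell\qquad\text{or}\qquad C\xi^{1/2}\Big\|\int_{J_i}S\,dW_H\Big\|_{1/2}\ge\ell.$$
Apply Markov's inequality and the type 2 estimate for stochastic integrals, and sum over $i$:
$$\mathbb P_\tau(\sup y>4\ell)\le1_{y(\tau)>2\ell}+C\,\mathbb E_\tau\int1_{\ell\le y\le4\ell}\big(\ell^{-1}|D|+\xi\ell^{-2}|S|^2\big).$$
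Integration against $\ell^{k-1}d\ell$ gives
$$\mathbb E_\tau\sup y^k\lesssim y(\tau)^k+\mathbb E_\tau\int\big(y^{k-1}|D|+\xi y^{k-2}|S|^2\big).$$
Now integrate against $\xi^{-kb}\,d\xi/\xi$. ∎

## 5. Proof of Theorem 2 and Corollary 3

We construct a functional $V$ whose growth is controlled by a truncation of $\lambda$. We then cut the path into steps, and show that a positive proportion of the steps each add a fixed amount to the integral in (3).

### Step 1. Set-up

By Fubini's theorem, almost every $\eta>0$ has the property that $u(\eta)\in X_1$ a.s. on $\{\eta<\sigma\}$. Fix such an $\eta$, and fix $M$ as in Section 4. On $\{\eta<\sigma\}$ put
$$\nu=\sigma\wedge\inf\{t\in[\eta,\sigma):\|u(t)\|_{\mathcal X}\ge M\},$$
and put $\nu=\eta$ elsewhere. It suffices to argue on $\Omega_1=\{\eta<\sigma<T,\ \nu=\sigma\}$, since countably many such events cover $\Omega_0$.

If $\kappa=0$ and $h\in L^{p_1}$, choose $q$ with $p<q<q':=q_0\wedge p_1$. Otherwise let $q=p$. Put
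$$a=qm-1,\qquad Z=X_{1-1/q,q}=X_{\mu+a/q,\,q}.$$
Then $a>0$, except in the situation of the last sentence of Theorem 2, where $a=0$ is possible and the equation is semilinear. When $a=0$, read $V^{1/a}$ below as $\infty$.

Estimate (13) holds in all cases, by Lemma 5 or Lemma 6. Moreover, almost surely,
$$u\in C([\eta,\nu);Z),\qquad\|u\|_1,\,N\in L^q_{\rm loc}([\eta,\nu)).$$
For $q=p$ this is (F1). For $q>p$, cut $[\eta,\nu)$ each time $u$ has moved by $\delta_0$ in $\mathcal X$. The pieces are admissible, and finitely many cover any compact subinterval. Apply Lemma 6 with exponent $q'$ to them successively, using (10). This shows that $u$ is locally bounded in $X_{1-1/q',q'}$ and that $\|u\|_1,N$ are locally in $L^{q'}$. Continuity in $Z$ follows from (5).

### Step 2. A Gronwall inequality

Define
$$k=q+\frac r2(q-2),\qquad s'=\mu+\frac ak,\qquad V(x)=1+\|x\|_Z^q+\|x\|_{s',k}^k .$$
Since $k\ge q$, we have $Z\hookrightarrow X_{s',k}$, so $V(u)$ is continuous on $[\eta,\nu)$. Direct computation gives
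$$r+k=\frac{qm}{s-\mu},\qquad(r+k)s=r\theta+ks'.$$
Since $m\le1/2$, we have $s<\theta$, and hence $s'<s$.

We claim that for $b\in[s,1)$, $w\in(0,\infty]$ and $\varepsilon>0$,
$$[x]_{b,w}^{qm}\le\varepsilon\|x\|_1^q+C_\varepsilon V(x)\min\{[x]_{\theta,\infty},V(x)^{1/a}\}.\tag{15}$$
Indeed, (5) gives
$$[x]_{s,w}^{qm}=\|x\|_{s,w}^{r+k}\lesssim\|x\|_{\theta,\infty}^r\|x\|_{s',\infty}^k\lesssim[x]_{\theta,\infty}V(x),$$
and (6) reduces the case $b>s$ to this. If $a>0$, we can also use (6) with $b_0=s'$, together with $[x]_{s',\infty}^{qm}\lesssim V(x)^{1+1/a}$. This proves (15).

Put $Q=V(u)\big(1+\min\{\lambda,V(u)^{1/a}\}\big)$. On $[\eta,\nu)$, (9) and (15) yield
$$N^q\le\varepsilon\|u\|_1^q+C_\varepsilon(Q+h^q).\tag{16}$$
In case (II) this uses $\mathcal B\subset[s,1)$. In case (I), any $b<s$ in $\mathcal B$ is first replaced by $s$ using (7).

Let $\tau\le\tau'\le\nu$ be admissible. We claim that, for a constant $C_2\geq1$,
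$$\mathbb E_\tau\Big[\sup V(u)+\int(\|u\|_1^q+N^q)\Big]\le C_2V(u(\tau))+C_2\,\mathbb E_\tau\int(Q+h^q).\tag{17}$$
All terms except $\sup\|u\|_{s',k}^k$ are controlled by (13), $\Psi\le N$, (16) and absorption. If $q=2$, that remaining term equals $\sup\|u\|_Z^2$.

If $q>2$, apply Lemma 7 with $b=s'$. Its exponents are
$$b_i=\mu+\frac{(q-i)m}{k-i}\qquad(i=1,2),$$
so $b_2=s$ and $b_1\in[s,1)$. By Young's inequality, its integrand is at most
$$|D|^q+|S|^q+[u]_{b_1,k-1}^{qm}+[u]_{b_2,k-2}^{qm}.$$
By (12) and (15), this is $\lesssim\|u\|_1^q+N^q+Q$. This proves (17).

### Step 3. One step

Let $L=16C_2$, and let $\delta>0$ be a small constant chosen below. Let $\tau\in[\eta,\nu]$ be a stopping time. On $\{\tau<\nu\}$ put
$$V_\tau=V(u(\tau)),\qquad\Lambda=V_\tau^{1/a},\qquad\pi(t)=1+h(t)^q+\min\{\lambda(t),\Lambda\}.$$
Let $\tau'$ be the first $t\in[\tau,\nu)$ at which one of the following occurs, or $\nu$ if none does:

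* **up:** $V(u(t))=LV_\tau$;
* **down:** $V(u(t))=V_\tau/L$;
* **move:** $\|u(t)-u(\tau)\|_{\mathcal X}=\delta_0$;
* **pay:** $\int_\tau^t\pi=\delta$.

The pair $\tau\le\tau'$ is admissible. On $[\tau,\tau')$ we have $Q+h^q\le L'V_\tau\pi$, where $L'=L^{1+1/a}$ if $a>0$ and $L'=L$ if $a=0$. For $\delta\le1/L'$, (17) gives
$$\mathbb E_\tau\Big[\sup V(u)+\int(\|u\|_1^q+N^q)\Big]\le2C_2V_\tau.\tag{18}$$
Hence $\mathbb P_\tau(\text{up})\le1/8$. By (18) and (F3),
$$\tau'<\sigma\quad\text{a.s. on }\{\tau<\nu,\ \sigma<T\}.\tag{19}$$

Next we show that $\mathbb P_\tau(\text{move})\le1/8$ if $\delta$ is small. Semilinear equations have no moves. We may therefore assume case (I) and $a>0$, so that $q>2$.

We first bound the length of the step. On $[\tau,\tau')$,
$$\Lambda\le(LV(u))^{1/a}\lesssim1+[u]_{1-1/q,q}+[u]_{s',k}.$$
Apply (6) with some $b_0\in(\mu,s')$, and then (7) with $b_1=\theta$. This gives
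$$\Lambda\le\varepsilon[u]_1+C_\varepsilon(1+\lambda),$$
where we take $C_\varepsilon\ge1$. One of the two terms is at least $\Lambda/2$. Since $[u]_1^{a+1}=\|u\|_1^q$, in either case
$$\Lambda\le(2\varepsilon)^{a+1}\Lambda^{-a}\|u\|_1^q+2C_\varepsilon\pi.$$
Integrate and use (18), recalling that $V_\tau=\Lambda^a$:
$$\Lambda\,\mathbb E_\tau(\tau'-\tau)\le\zeta:=2C_2(2\varepsilon)^{a+1}+2C_\varepsilon\delta.$$
We can make $\zeta$ arbitrarily small by choosing first $\varepsilon$ and then $\delta$.

Let $x'=\int_\tau^{\tau'}D\,dt$ and $x''=\int_\tau^{\tau'}S\,dW_H$. By Hölder's inequality, (12), (18) and $a/q=1-1/q-\mu$,
$$\mathbb E_\tau\|x'\|_0\lesssim\zeta^{1-1/q}\Lambda^{-\mu},\qquad\mathbb E_\tau\|x''\|_{1/2}\lesssim\zeta^{1/2-1/q}\Lambda^{1/2-\mu}.$$
On a move, $x'+x''=u(\tau')-u(\tau)$ has $Z$-norm at most $2(L\Lambda^a)^{1/q}$. By (8) with $b=1-1/q$ and $\xi=\varepsilon'/\Lambda$,
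$$\delta_0\le CL^{1/q}(\varepsilon')^{a/q}+C_{\varepsilon'}\big(\Lambda^\mu\|x'\|_0+\Lambda^{\mu-1/2}\|x''\|_{1/2}\big).$$
Choose $\varepsilon'$ so that the first term is at most $\delta_0/2$. For $\zeta$ small, Markov's inequality gives $\mathbb P_\tau(\text{move})\le1/8$.

All these choices are deterministic and independent of $\tau$.

### Step 4. Counting the steps

Let $\tau_0=\eta$ and $\tau_{i+1}=(\tau_i)'$. Each step ends with an up or a move with conditional probability at most $1/4$. By the strong law for bounded martingale differences, a.s. at most $n/4+o(n)$ of the first $n$ steps end in this way.

Work on $\Omega_1$. By (19), $\tau_i<\sigma=\nu$ for all $i$. So every step is of at least one of the four types.

Each step multiplies $V(u)$ by at most $L$, and a down step divides it by $L$. If $d_n$ of the first $n$ steps are down steps, then
$$1\le V(u(\tau_n))\le L^{n-2d_n}V(u(\eta)).$$
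Thus $d_n\le n/2+O(1)$. Consequently at least $n/4-o(n)$ of the first $n$ steps are pay steps.

In these steps $\Lambda\le R_n:=(L^nV(u(\eta)))^{1/a}$. Since $\int_\eta^T(1+h^q)\,dt<\infty$,
$$\int_\eta^\sigma\min\{\lambda,R_n\}\,dt\ge\frac{\delta n}4-o(n).$$
If $a=0$, this says that $\int_\eta^\sigma\lambda\,dt=\infty$. If $a>0$, then $\log R_n=(n/a)\log L+O(1)$, and monotonicity in $R$ gives
$$\liminf_{R\to\infty}\frac1{\log R}\int_\eta^\sigma\min\{\lambda,R\}\,dt\ge\frac{a\delta}{4\log L}.$$

Finally, $\lambda$ is locally integrable on $(0,\sigma)$, by (7), (F1) and $1/m\le p$. So the lower limit $\eta$ can be replaced by $\sigma/2$. This proves Theorem 2. ∎

### Proof of Corollary 3

Let
$$I(R)=\int_{\sigma/2}^\sigma\min\{\lambda,R\}\,dt=\int_0^R|\{\lambda>y\}|\,dy.$$
The second expression gives (ii). If $\lambda\le c/(\sigma-t)$ near $\sigma$, then $I(R)\le c\log R+O(1)$. This gives (iii).

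For (i), write
$$\Phi(y)=\Phi(0+)+by+\int_{(0,\infty)}\min\{y,R\}\,\mathfrak n(dR)\qquad(y>0),$$
with $b\ge0$ and a positive measure $\mathfrak n$. The divergence assumption means that $b>0$ or $\int_1^\infty\log R\,\mathfrak n(dR)=\infty$. In either case, (3) gives
$$\int_{\sigma/2}^\sigma\Phi(\lambda)\,dt\ge b\int_{\sigma/2}^\sigma\lambda\,dt+\int I(R)\,\mathfrak n(dR)=\infty.$$
The particular case follows because $y/\log(e+y)$ is comparable to a concave function. ∎

## 6. Sharpness

Fix any $(p,\kappa)$ as in Section 1.1 and any $\rho>0$. Put $\beta=\varphi=\mu+m/(\rho+1)$ and $f=g=0$. Both examples are semilinear and critical, with $C_M$ independent of $M$. They satisfy the standing hypotheses by [AV22, Theorem 3.8 and Remark 4.8].

**Example A: the restriction $\rho\le r/2$ is necessary.** Let $X_0=X_1=H=\mathbb R^3$, $A=B=F=0$ and $u_0=0$. Let
$$G(x)=\langle x\rangle^{\rho+1}\,\mathrm{Id},\qquad\langle x\rangle=(1+|x|^2)^{1/2}.$$
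Then $u$ is a three-dimensional Brownian motion run with the clock $\int_0^t\langle u\rangle^{2\rho+2}$. The Green function of Brownian motion is $(2\pi|x|)^{-1}$. Hence, for Borel $\Phi\ge0$,
$$\mathbb E\int_0^\sigma\Phi(|u|^r)\,dt\le2\int_0^\infty\Phi(y^r)\,\frac{y\,dy}{(1+y^2)^{\rho+1}}.$$

Taking $\Phi=1$ gives $\mathbb E\sigma\le1/\rho$. So $\mathbb P(\sigma<T)>0$ when $T>1/\rho$.

If $\rho>r/2$, taking $\Phi(y)=y$ gives $\int_0^\sigma\lambda\,dt<\infty$ a.s. Thus even the plain Serrin criterion fails. For $\beta_j=\varphi_j$, the exact range of validity of [AV22, Theorem 4.11] is therefore $\rho_j\le p/2$.

**Example B: the rate and the Osgood condition are optimal.** Let $X_0=L^2(0,\infty)$, let $A$ be multiplication by $e^y$, let $X_1=D(A)$, and let $B=G=0$. Then $\|x\|_b=\|e^{by}x\|_{L^2}$.

Choose $\chi\in C_c^\infty(0,1)$ with $\|\chi\|_\beta=1$, and put $\psi=e^y\chi-\mu\chi-\chi'$. Define
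$$F(x)=n^{\rho+1}\,\psi\Big(\cdot-\frac{\log n}{\beta-\mu}\Big),\qquad n=1\vee\|x\|_\beta.$$
The derivative in $n$ has $X_0$-norm $O(n^\rho)$, so $F$ satisfies the required growth and Lipschitz bounds.

Differentiation shows that, for $T>1$, the solution with $u_0=\chi$ is
$$u(t,y)=(1-t)^\mu\,\chi\big(y+\log(1-t)\big),\qquad0\le t<1.$$
It satisfies $K(\xi,u(t))\asymp(1-t)^\mu\min\{1,\xi/(1-t)\}$. Hence $\|u\|_1\notin L^p(1/2,1)$, and
$$\sigma=1,\qquad\|u(t)\|_{\mathcal X}\asymp1,\qquad\lambda(t)\asymp(1-t)^{-1}\ \text{ for every }r.$$

This example falls under (I), and also under (II) if $\rho\le r/2$. It shows that the rate $\log R$ in (3) and the exponent in Corollary 3(iii) are attained. Corollary 3(i) fails whenever $\int_1^\infty\Phi(y)y^{-2}dy<\infty$, and $w=\infty$ cannot be allowed in Corollary 3(ii).

It also shows that subcriticality cannot be dropped from Theorem 1(c). Blow-up with bounded critical norm is known for the energy-critical heat equation [S].
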